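\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\LL}{\ell\ell}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Loewy length, Ext algebra and associated graded ring]{Loewy length, depth of the Ext algebra and Cohen-Macaulay associated graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D05, 13H10, 13A30, 16S37}
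\keywords{Loewy length, finite projective dimension, associated graded ring, minimal multiplicity, Koszul algebra}

\begin{document}
\begin{abstract}
Let $(R,\m,k)$ be a local ring with $k$ infinite and $M\neq0$ a module of finite length and finite projective dimension. The Loewy Length Conjecture predicts that if $\m^nM=0$, then $\m^n$ lies in a parameter ideal. We show that the Loewy length of $M$ is at least $g+1$, where $g$ is the depth of the algebra $\Ext_R(k,k)$, and we prove the conjecture whenever this value is attained. In that case the associated graded ring is forced to be Cohen-Macaulay and Koszul. In particular, the conjecture holds in every dimension if $\m^2M=0$. We also prove it if $R$ is Gorenstein and $\m^3M=0$. As applications, we characterize equality for modules in a bound of Avramov, Buchweitz, Iyengar and Miller, and we show that minimal multiplicity descends along homomorphisms of finite flat dimension.
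\end{abstract}
\maketitle

\section{Introduction}
By the New Intersection Theorem, a local ring admits a nonzero module of finite length and finite projective dimension only if it is Cohen-Macaulay. The simplest such modules are the quotients by parameter ideals. The Loewy Length Conjecture, which goes back to Corso, Huneke, Polini and Ulrich (see \cite{KP}), says that no such module has smaller Loewy length than all of these quotients. The main known results assume that the associated graded ring is Cohen-Macaulay. We prove the conjecture, with no such assumption, when the Loewy length is as small as the cohomology of the ring allows. The Cohen-Macaulay property then becomes part of the conclusion. We do not settle the conjecture for larger Loewy lengths.

In what follows, $(R,\m,k)$ is a Noetherian local ring with infinite residue field, of dimension $d$ and multiplicity $e(R)$. Its associated graded ring is $G(\m)=\bigoplus_{n\ge0}\m^n/\m^{n+1}$, and $\codim R=\mu(\m)-d$. Modules over $R$ are finitely generated, and $\ell(*)$, $\mu(*)$ and $\beta_i(*)$ denote length, number of generators and Betti numbers. If $M$ has finite length, its \emph{Loewy length} and \emph{Hilbert series} are
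\[
\LL(M)=\min\{n\mid \m^nM=0\}\quad\text{and}\quad H_M(z)=\sum_{n\geq0}\ell(\m^nM/\m^{n+1}M)z^n .
\]
The conjecture states that if $M\ne0$ has finite length and finite projective dimension, then
\begin{equation}\label{llc}
\LL(M)\geq \min\{\LL(R/J)\mid J\text{ is a parameter ideal}\}.
\end{equation}
We write the Hilbert series of $G(\m)$ as $h_R(z)/(1-z)^d$. If $G(\m)$ is Cohen-Macaulay, then $\deg h_R$ equals the reduction number $r(\m)$, and $\LL(R/J)=r(\m)+1$ for every minimal reduction $J$ of $\m$.

Suppose $G(\m)$ is Cohen-Macaulay. Then \eqref{llc} follows from the work of Ding \cite{D} when $R$ is Gorenstein, and KC-Pollitz \cite{KP} proved it in general. De Stefani \cite{DS} showed that Ding's theorem fails without the hypothesis on $G(\m)$. Asgharzadeh \cite{As} noted that \eqref{llc} needs a hypothesis on the residue field. For arbitrary rings, Avramov-Buchweitz-Iyengar-Miller \cite{ABIM} proved the bound $\LL(M)\geq c+1$, where $c$ is the conormal free rank of $R$. A companion conjecture of Iyengar-Ma-Walker \cite{IMW} predicts that $\ell(M)\geq e(R)$.

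Let $E=\Ext_R(k,k)$ be the Yoneda algebra. Its \emph{depth} is the number
\[
g(R)=\inf\{i\mid \Ext^i_E(k,E)\neq0\},
\]
studied in \cite{FHJLT} and \cite{AV}. It is positive unless $R$ is regular, and it is at least the conormal free rank; see Section \ref{applications}. Our main result is the following.

\begin{theorem}\label{main}
Let $M\neq0$ be an $R$-module of finite length and finite projective dimension. Then $\LL(M)\geq g(R)+1$. Suppose equality holds. Then
\begin{enumerate}
\item $G(\m)$ is a Cohen-Macaulay Koszul algebra and $r(\m)=g(R)$;
\item $H_M(z)=\mu(M)h_R(z)$, and hence $\ell(M)=\mu(M)e(R)$;
\item $\beta_i(M)=\mu(M)\binom di$ for all $i$.
\end{enumerate}
In particular, \eqref{llc} holds for $M$.
\end{theorem}

The inequality is a version for modules of the depth theorem of F\'elix, Halperin, Jacobsson, L\"ofwall and Thomas \cite{FHJLT}; see also \cite{FHLT}. In the boundary case, those papers obtain finite global dimension. The new point here is the conclusion on $G(\m)$, in every dimension. It may fail when $\LL(M)=g(R)+2$; see Example \ref{example}.

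For small Loewy lengths we get statements in which $g(R)$ does not appear.

\begin{theorem}\label{small}
Let $M\neq0$ be an $R$-module of finite projective dimension.
\begin{enumerate}
\item If $R$ is not regular and $\m^2M=0$, then $e(R)=\codim R+1$.
\item If $R$ is Gorenstein, $\codim R\geq2$ and $\m^3M=0$, then $e(R)=\codim R+2$.
\end{enumerate}
In both cases $G(\m)$ is Cohen-Macaulay, $\ell(M)=\mu(M)e(R)$, and \eqref{llc} holds.
\end{theorem}

The rings excluded here are hypersurfaces, for which \eqref{llc} is covered by \cite{D}. Our next result describes the boundary case of the bound in \cite{ABIM}.

\begin{theorem}\label{abim}
Suppose $\widehat R=Q/I$, where $(Q,\mathfrak q)$ is a local ring, $I\subseteq\mathfrak q^2$, and $I/I^2$ has a free summand of rank $c$. Then $R$ has a module of finite projective dimension and Loewy length $c+1$ if and only if $R$ is a complete intersection of codimension $c$ and multiplicity $2^c$.
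\end{theorem}

The paper has five sections. Section \ref{notation} collects the notation and the standard facts that we use. In Section \ref{depth} we show that a module of least Loewy length has a linearity property. In Section \ref{graded} we deduce the structure of $G(\m)$ from that property and prove Theorem \ref{main}. Section \ref{applications} contains the proofs of Theorems \ref{small} and \ref{abim}, and the descent of minimal multiplicity.

\section{Notation}\label{notation}
{\bf I.} We work in the derived category of complexes $Z$ of $R$-modules with $H_i(Z)$ finitely generated for all $i$ and zero for $i\ll0$. The module $k$ placed in homological degree $i$ is $k[i]$. We set
\[
E(Z)=\Ext_R(Z,k)=\bigoplus_i\Hom(Z,k[i]).
\]
This is a graded left $E$-module, and it is the graded dual of $\Tor^R(Z,k)$. For a module $M$, the Hilbert series of $E(M)$ is the Poincar\'e series $P_M(t)$. Over graded algebras, $\Hom$ and $\Ext$ are taken in the graded sense.

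{\bf II.} A morphism $f$ is a \emph{ghost} if $\Ext_R(k,f)=0$, and a \emph{coghost} if $E(f)=0$. By the K\"unneth formula over $k$, the tensor product of a coghost with a perfect complex is a coghost.

We use the ghost lemma (see \cite{ABIM}) in the following form. \emph{If $Y$ is a module with $\m^lY=0$, then any morphism $Y\to W$ becomes zero when followed by $l$ ghosts.} Indeed, after the first ghost it vanishes on the vector space $\m^{l-1}Y$. It then factors through $Y/\m^{l-1}Y$, and induction applies.

{\bf III.} The algebra $E$ is a connected graded Hopf algebra. It is the enveloping algebra of the homotopy Lie algebra $\pi(R)=\bigoplus_{i\geq1}\pi^i(R)$, a graded Lie algebra with a squaring operation on elements of odd degree. The elements of $\pi(R)$ are primitive, and the Poincar\'e-Birkhoff-Witt (PBW) theorem holds. In particular, nonzero homogeneous elements of $\pi(R)$ of even degree are nonzerodivisors in $E$.

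We have $\pi^2(R)=0$ if and only if $R$ is regular. If $\pi^4(R)=0$, then $R$ is a complete intersection of codimension $\dim_k\pi^2(R)$. For these facts see \cite[Sections 7 and 10]{A}. Also, a connected Hopf algebra is free, on either side, over each Hopf subalgebra \cite[Theorem 4.4]{MM}.

{\bf IV.} We have $E^1=\pi^1(R)=(\m/\m^2)^*$. The kernel of the product $E^1\otimes E^1\to E^2$ is $(\m^2/\m^3)^*$, embedded by the dual of multiplication; see \cite{Sj}. Put
\[
q(R)=\operatorname{Sym}(\m/\m^2)\big/\big(\ker(\operatorname{Sym}^2(\m/\m^2)\to\m^2/\m^3)\big).
\]
Then $G(\m)$ is a quotient of $q(R)$, and the $k$-points of $\operatorname{Spec}q(R)$ are exactly the elements $\alpha\in E^1$ with $\alpha^2=0$.

Let $F$ be the minimal free resolution of a module $M$. Reducing the entries of its matrices modulo $\m^2$ gives a complex $\overline F$ of graded free $q(R)$-modules, with $\overline F_i=q(R)(-i)^{\beta_i(M)}$. Up to sign, $\alpha\in E^1$ acts on $E(M)$ by the transposes of the matrices of $\overline F$ evaluated at $\alpha$.

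{\bf V.} Let $J$ be generated by a regular sequence of length $n$ which is part of a minimal generating set of $\m$. Put $A=R/J$ and $B=\Ext_A(k,k)$. The map $R\to A$ is large in the sense of Levin \cite{L}. Thus $B\to E$ is an injective map of Hopf algebras, $E\to E(A)$ is surjective, and $P_k(t)=(1+t)^nH_B(t)$, where $H_B$ is the Hilbert series of $B$. Hence $E$ has a homogeneous basis over $B$ with generating function $(1+t)^n$.

\section{Depth of the Ext algebra and Loewy length}\label{depth}
Conditions of the following kind appear in the work of Mart\'inez-Villa and Zacharia \cite{MZ} and of \c Sega \cite{S}.

\begin{definition}
An $R$-module $M$ is \emph{Ext-linear} if the inclusion $\m^{p+1}M\to\m^pM$ is a coghost for every $p\geq0$.
\end{definition}

\begin{theorem}\label{linear}
Let $M\neq0$ be an $R$-module of finite length and finite projective dimension. Then $\LL(M)\geq g(R)+1$. If equality holds, then $M$ is Ext-linear.
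\end{theorem}

The proof uses Adams resolutions, as in algebraic topology. By a \emph{tower} over $M$ we mean a sequence of coghosts
\[
Z_{n+1}\to Z_n\to\cdots\to Z_0=M
\]
such that the cone $K_j$ of each $Z_{j+1}\to Z_j$ is isomorphic to a complex of $k$-vector spaces with zero differential. Every tower can be extended. Indeed, let $F$ be the minimal free resolution of its last term. Every chain map $F\to k[i]$ vanishes on $\m F$. So $\m F\to F$ is a coghost, and its cone is $F/\m F$.

\begin{lemma}\label{lift}
Let $M$ be a module of finite projective dimension, and let $l$ and $n$ be integers with $1\leq l\leq n\leq g(R)$. Consider a tower $Z_{n+1}\to\cdots\to Z_0=M$ and a module $Y$ with $\m^lY=0$. Then every homomorphism $Y\to M$ factors through $Z_{n+1-l}\to M$.
\end{lemma}

\begin{proof}
Since the maps of the tower are coghosts, we have exact sequences
\[
0\to E(Z_{j+1})(-1)\to E(K_j)\to E(Z_j)\to0 .
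\]
Each $K_j$ is bounded below and finite dimensional in each degree. It is therefore both the sum and the product of shifted copies of $k$. It follows that $E(K_j)$ is a free $E$-module and that the natural map
\begin{equation}\label{homs}
\Ext_R(k,K_j)\to\Hom_E(E(K_j),E)
\end{equation}
is bijective. Splicing the sequences above gives the beginning
\[
E(K_n)(-n)\to\cdots\to E(K_0)\to E(M)\to0
\]
of a free resolution. Now $E(M)$ is finite dimensional, so it has a finite filtration with shifted copies of $k$ as factors. Hence $\Ext^i_E(E(M),E)=0$ for $i<n$. By \eqref{homs}, the sequence
\begin{equation}\label{exact}
0\to\Ext_R(k,K_0)\to\Ext_R(k,K_1[1])\to\cdots\to\Ext_R(k,K_n[n])
\end{equation}
is exact.

Using mapping cylinders, we may assume that the tower consists of inclusions of complexes. Put $W_j=Z_0/Z_j$. There are exact triangles
\[
K_j\to W_{j+1}\to W_j\to K_j[1],
\]
and the maps of \eqref{exact} are induced, up to sign, by the composites $K_{j-1}\to W_j\to K_j[1]$.

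We claim that $W_{j+1}\to W_j$ is a ghost for $0\leq j\leq n$. This is clear for $j=0$, since $W_0=0$. Let $j\geq1$, and let $f\colon k[i]\to W_j$ be a morphism which factors through $W_{j+1}$. By induction $f$ becomes zero in $W_{j-1}$, so it lifts to a morphism $u\colon k[i]\to K_{j-1}$. Since $f$ factors through $W_{j+1}$, the morphism $u$ becomes zero in $K_j[1]$. If $j=1$, then $u=0$ by \eqref{exact}. If $j\geq2$, then \eqref{exact} shows that $u$ factors through
\[
K_{j-2}[-1]\to W_{j-1}[-1]\to K_{j-1},
\]
and this composite becomes zero in $W_j$. In both cases $f=0$, which proves the claim.

Thus $W_{n+1}\to W_{n+1-l}$ is a composite of $l$ ghosts. By the ghost lemma, the composite $Y\to M\to W_{n+1}\to W_{n+1-l}$ is zero. This means that $Y\to M$ lifts to $Z_{n+1-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Write $g=g(R)$. Suppose $\LL(M)\leq g$, and apply Lemma \ref{lift} with $Y=M$ and $l=n=\LL(M)$. Then the identity of $M$ factors through the coghost $Z_1\to M$. This gives $E(M)=0$, a contradiction.

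Now suppose $\LL(M)=g+1$. We show by induction on $p$ that $\m^{p+1}M\to\m^pM$ is a coghost. There is nothing to prove for $p\geq g$, so let $0\leq p<g$. By the induction hypothesis, $\m^pM\to\cdots\to M$ is a tower. Extend it to a tower $Z_{g+1}\to\cdots\to Z_0$, so that $Z_j=\m^jM$ for $j\leq p$. Lemma \ref{lift}, with $n=g$ and $l=g-p$, factors the inclusion of $\m^{p+1}M$ in $M$ as
\[
\m^{p+1}M\to Z_{p+1}\to Z_p=\m^pM\to M .
\]
The composite $\m^{p+1}M\to\m^pM$ is a morphism between modules, so it is an ordinary homomorphism. Since $\m^pM\to M$ is injective, this homomorphism is the inclusion. It factors through the coghost $Z_{p+1}\to Z_p$, so it is a coghost.
\end{proof}

For Gorenstein rings, duality and a theorem of Levin and Avramov give one more case without any knowledge of $g(R)$.

\begin{proposition}\label{gorenstein}
Suppose $R$ is Gorenstein with $\codim R\geq2$. Let $M$ be a module of finite projective dimension with $\m^3M=0$. Then $M$ is Ext-linear.
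\end{proposition}

\begin{proof}
The functor $Z^\dagger=\RHom_R(Z,R)$ is a duality on complexes with bounded homology. It preserves perfect complexes. Since $k^\dagger\cong k[-d]$, it interchanges ghosts and coghosts. Let $\varepsilon\colon k^\dagger\to R$ be the dual of $R\to k$. We first show that $\varepsilon$ is a composite of two coghosts between complexes with bounded homology.

Choose $J$, $A$ and $B$ as in {\bf V}, with $n=d$. Let $\n$ be the maximal ideal of $A$. Then $A$ is an Artinian Gorenstein ring of embedding dimension at least two. The morphism $\varepsilon$ factors through $k^\dagger\to A^\dagger$. Up to shift and isomorphism, this is the inclusion of the socle, which we write as
\[
k\xrightarrow{\ \sigma\ }\n\xrightarrow{\ \iota\ }A .
\]
The map $\iota$ is a coghost, since $E\to E(A)$ is surjective.

The kernel of $E\to E(A)$ is $E(\n)(-1)$, and it contains $B^{>0}=\Ext_A(\n,k)(-1)$. Both $E(A)$ and $E/EB^{>0}$ have Hilbert series $(1+t)^d$, so the kernel equals $EB^{>0}$. Thus $E(\n)$ is generated over $E$ by the image of $\Ext_A(\n,k)$. To see that $\sigma$ is a coghost, it therefore suffices to show that $\Tor^A(\sigma,k)=0$.

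Let $A'$ be the quotient of $A$ by its socle. By \cite{LA}, the homomorphism $A\to A'$ is Golod. In particular, $\Tor^A(k,k)\to\Tor^{A'}(k,k)$ is injective. For $i>0$, the composite
\[
\Tor_i^A(A',k)\to\Tor_i^A(k,k)\to\Tor_i^{A'}(k,k)
\]
factors through $\Tor^{A'}_i(A',k)=0$. Hence the first map is zero. That map is $\Tor^A_{i-1}(\sigma,k)$, so the assertion on $\varepsilon$ is proved.

Let $P$ be a perfect complex and $N$ a finite dimensional $k$-vector space. By adjunction, every morphism $N[i]\to P$ factors through the evaluation $\RHom_R(k,P)\to P$, which is $\varepsilon\otimes P$. So every such morphism is a composite of two coghosts. By duality, every morphism $P\to k[i]$ is a composite of two ghosts.

Take $P=M$. Since $\m^2(\m M)=0$, the ghost lemma shows that every composite $\m M\to M\to k[i]$ is zero. Thus $\m M\to M$ is a coghost.

Next, $\m^2M$ is a vector space, so its inclusion in $M$ is a composite $\m^2M\to U\to M$ of two coghosts. The second one becomes zero in $M/\m M$, so it lifts to $\m M$. The resulting homomorphism $\m^2M\to U\to\m M$ is a coghost. It is the inclusion, because $\m M\to M$ is injective.
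\end{proof}

\section{Ext-linear modules and $G(\m)$}\label{graded}
We now show that a single Ext-linear module of finite length and finite projective dimension controls $G(\m)$. For graded rings, homological criteria for the Koszul property of this flavour are due to Avramov-Eisenbud \cite{AE} and Avramov-Peeva \cite{AP}.

\begin{theorem}\label{structure}
Let $M\neq0$ be an Ext-linear $R$-module of finite length and finite projective dimension. Then $G(\m)$ is a Cohen-Macaulay Koszul algebra,
\[
H_M(z)=\mu(M)h_R(z)\quad\text{and}\quad P_M(t)=\mu(M)(1+t)^d .
\]
\end{theorem}

The following lemma is modelled on Serre's theorem that a torsion free group of finite virtual cohomological dimension has finite cohomological dimension. For finite dimensional graded Lie algebras, see B\o gvad \cite{B}.

\begin{lemma}\label{gldim}
Let $A$ be a local ring with algebraically closed residue field $k$, and let $B=\Ext_A(k,k)$. Suppose that
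\begin{enumerate}
\item $\alpha^2\neq0$ for every nonzero homogeneous $\alpha\in\pi(A)$ of odd degree, and
\item there is a finite dimensional graded $B$-module $V\neq0$ of finite projective dimension.
\end{enumerate}
Then $k$ has finite projective dimension over $B$.
\end{lemma}

\begin{proof}
Let $U_m\subseteq B$ be the enveloping algebra of $\pi^{\geq m}(A)$. The algebra $B$ is free over $U_m$, so $V$ has finite projective dimension over $U_m$. For $m\gg0$, the elements of positive degree in $U_m$ annihilate $V$. Hence $k$ has finite projective dimension over $U_m$ for $m\gg0$. Since $U_1=B$, it suffices to pass from $U_{m+1}$ to $U_m$.

Let $w_1,\ldots,w_r$ be a basis of $\pi^m(A)$. Put $W_i=kw_1+\cdots+kw_i$, and let $D_i$ be the enveloping algebra of $W_i\oplus\pi^{>m}(A)$. Thus $D_0=U_{m+1}$ and $D_r=U_m$. Assume that $k$ has finite projective dimension over $D_{i-1}$. Then
\[
\overline D=D_i\otimes_{D_{i-1}}k
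\]
has finite projective dimension over $D_i$. By PBW, $\overline D$ is the quotient algebra $k[w_i]$ if $m$ is even, and $k[w_i]/(w_i^2)$ if $m$ is odd.

If $m$ is even, the exact sequence $0\to\overline D(-m)\to\overline D\to k\to0$ shows that $k$ has finite projective dimension over $D_i$.

Suppose $m$ is odd. The lowest component of positive degree in $D_i$ is $W_i$, so $W_i^*\subseteq\Ext^1_{D_i}(k,k)$. Let $z_1,\ldots,z_i$ be the basis dual to $w_1,\ldots,w_i$. The exact sequence
\[
0\to k(-m)\to\overline D\to k\to0
\]
represents $\pm z_i$. Hence multiplication by $z_i$ maps $\Ext^p_{D_i}(k,k)$ bijectively onto $\Ext^{p+1}_{D_i}(k,k)$ for $p\gg0$. It remains to show that $z_i$ is nilpotent.

The part of internal degree $2m$ of the cobar complex of $D_i$ is the map $(D_i^{2m})^*\to W_i^*\otimes W_i^*$ dual to multiplication. So for each linear form $\lambda$ on $D_i^{2m}$ we have
\begin{equation}\label{relation}
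\sum_{a,b}\lambda(w_aw_b)\,z_az_b=0\quad\text{in }\Ext^2_{D_i}(k,k).
\end{equation}
The elements $w_a^2$ and $w_aw_b+w_bw_a$ lie in $\pi^{2m}(A)$. By PBW, the products $w_aw_b$ with $a<b$ are linearly independent modulo $\pi^{2m}(A)$. Using the forms $\lambda$ which vanish on $\pi^{2m}(A)$, we get from \eqref{relation} that $z_1,\ldots,z_i$ commute.

For arbitrary $\lambda$, the left side of \eqref{relation} is then the quadratic form $w\mapsto\lambda(w^2)$ on $W_i$. By (1), these forms have no common zero other than the origin. By the Nullstellensatz, $z_i$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The hypotheses and the conclusions are unchanged by a flat local extension $R\to R'$ in which $\m R'$ is the maximal ideal. So we may assume that $k$ is algebraically closed. Put
\[
V=E(M),\quad a=\mu(M),\quad s=\LL(M)-1\quad\text{and}\quad n_p=\ell(\m^pM/\m^{p+1}M).
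\]
Since $M$ is Ext-linear, there are exact sequences
\[
0\to E(\m^{p+1}M)(-1)\to E^{\oplus n_p}\to E(\m^pM)\to0 .
\]
They splice to a free resolution
\begin{equation}\label{resolution}
0\to E(-s)^{\oplus n_s}\to\cdots\to E(-1)^{\oplus n_1}\to E^{\oplus n_0}\to V\to0 ,
\end{equation}
where $E(-p)$ denotes the free module on one generator of degree $p$. In particular,
\begin{equation}\label{series}
P_M(t)=P_k(t)H_M(-t).
\end{equation}

We will use the following consequence twice. Let $\alpha\in E$ be a nonzero homogeneous primitive element of odd degree with $\alpha^2=0$. Then $\Lambda=k\oplus k\alpha$ is a Hopf subalgebra, so $E$ is free over $\Lambda$. By \eqref{resolution}, $V$ has finite projective dimension over $\Lambda$. Since $\Lambda$ is local and self-injective,
\begin{equation}\label{free}
V\text{ is a free module over }k\oplus k\alpha .
\end{equation}

\emph{Step 1: the Betti numbers of $M$.} Let $F$ and $\overline F$ be as in {\bf IV}. Let $\alpha\in E^1$ be a nonzero point of $\operatorname{Spec}q(R)$. By \eqref{free}, the complex $V^0\xrightarrow{\alpha}V^1\xrightarrow{\alpha}\cdots$ is exact. So the fiber of $\overline F$ at $\alpha$ is exact. Thus $\overline F$ is locally split exact away from the origin. In particular, $\overline F$ and $\overline F\otimes_{q(R)}G(\m)$ have homology of finite length.

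It follows that the product of $P_M(-z)$ and the Hilbert series of $q(R)$ is a polynomial. Hence $(1-z)^{\dim q(R)}$ divides $P_M(-z)$, as in Herzog-K\"uhl \cite{HK}. With the Auslander-Buchsbaum formula, we get
\[
d\leq\dim q(R)\leq\deg P_M=\depth R\leq d .
\]
Therefore $R$ is Cohen-Macaulay, $\dim q(R)=d$, and $P_M(t)=a(1+t)^d$.

\emph{Step 2: the length of $M$.} We follow Serre's argument for the Koszul complex. Let $F^{(n)}\subseteq F$ be the subcomplex with $F^{(n)}_i=\m^{n-i}F_i$. Then $F^{(n)}/F^{(n+1)}$ is the component of degree $n$ of $\overline F\otimes_{q(R)}G(\m)$, so it is exact for $n\gg0$.

Fix a large $n$. The map $H(F^{(n')})\to H(F^{(n)})$ is bijective for all $n'\geq n$. By the Artin-Rees lemma, its image lies in $\m H(F^{(n)})$ for $n'\gg n$. So $F^{(n)}$ is exact by Nakayama's lemma. Computing the Euler characteristic of $F/F^{(n)}$, we obtain
\begin{equation}\label{length}
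\ell(M)=a\sum_{i=0}^d(-1)^i\binom di\ell(R/\m^{n-i})=a\,e(R).
\end{equation}

\emph{Step 3: reduction to dimension zero.} Choose $x_1,\ldots,x_d\in\m$ whose images in $\m/\m^2$ form a system of parameters of $q(R)$, and put $J=(x_1,\ldots,x_d)$. Write $J^*$ for the span of these images. It is also spanned by a system of parameters of $G(\m)$, so $J$ is a minimal reduction of $\m$. Let $A=R/J$ and $B=\Ext_A(k,k)$, as in {\bf V}. Since $J\cap\m^2=J\m$, we have $q(A)=q(R)/(J^*)$. This ring has finite length.

We verify the hypotheses of Lemma \ref{gldim}. By {\bf IV} applied to $A$, no nonzero element of $\pi^1(A)$ has square zero. Suppose that $0\neq\alpha\in\pi^m(A)$ has square zero, with $m\geq3$ odd. Its image in $E$ is nonzero and primitive. By \eqref{free}, the polynomial $1+t^m$ divides $P_M(t)=a(1+t)^d$, which is impossible. This proves (1).

By {\bf V}, the complex \eqref{resolution} is also a free resolution of $V$ over $B$. This proves (2). Hence $\Tor^B_p(k,k)=0$ for $p\gg0$. The same resolution shows that $\Tor^B_p(k,V)$ lies in degrees at most $p+d$.

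\emph{Step 4: the algebra $B$ is Koszul.} We prove by descending induction on $p$ that $\Tor^B_p(k,k)$ lies in degrees at most $p$. The top component $V^d$ of $V$ is a submodule isomorphic to $k(-d)^{\oplus a}$. Consider the exact sequence
\[
\Tor^B_{p+1}(k,V/V^d)\to\Tor^B_p(k,k)(-d)^{\oplus a}\to\Tor^B_p(k,V).
\]
The module $V/V^d$ is filtered by copies of $k(-j)$ with $j\leq d-1$. By the induction hypothesis, the left term lies in degrees at most $(p+1)+(d-1)=p+d$. So does the right term. This gives the assertion for $p$, and thus $B$ is Koszul.

\emph{Step 5: the ring $G(\m)$.} By {\bf IV}, the quadratic dual of $B$ is $q(A)$. Hence $q(A)$ is Koszul, with Hilbert series $1/H_B(-z)$; see \cite[Chapter 2]{PP}. By {\bf V}, \eqref{series} and Step 1,
\[
H_B(t)=\frac{P_k(t)}{(1+t)^d}=\frac{a}{H_M(-t)} .
\]
So the Hilbert series of $q(A)$ is $H_M(z)/a$. By \eqref{length}, $q(A)$ has length $e(R)$.

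Now $G(\m)/(J^*)$ is a quotient of $q(A)$, and therefore
\[
e(R)\leq\ell\big(G(\m)/(J^*)\big)\leq\ell(q(A))=e(R).
\]
Equality on the left says that $G(\m)$ is Cohen-Macaulay. Equality on the right says that $G(\m)/(J^*)=q(A)$. Hence $h_R(z)=H_M(z)/a$. Finally, $G(\m)$ is Koszul, because its quotient by a regular sequence of linear forms is Koszul \cite[Chapter 2]{PP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality is part of Theorem \ref{linear}. If equality holds, then $M$ is Ext-linear, and Theorem \ref{structure} applies. It gives $r(\m)=\deg h_R=\LL(M)-1=g(R)$, together with the other assertions in (1)--(3). For a minimal reduction $J$ of $\m$ we get $\LL(R/J)=\LL(M)$, which proves \eqref{llc}.
\end{proof}

\section{Applications}\label{applications}
{\bf I.} We begin with modules of Loewy length two or three.

\begin{proof}[Proof of Theorem \ref{small}]
In case (1), $\pi^2(R)\neq0$, so $E$ contains a nonzerodivisor of positive degree. Hence $g(R)\geq1$. By Theorem \ref{linear}, $\LL(M)=2=g(R)+1$ and $M$ is Ext-linear. In case (2), $M$ is Ext-linear by Proposition \ref{gorenstein}.

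In both cases, Theorem \ref{structure} shows that $G(\m)$ is Cohen-Macaulay and that $\ell(M)=\mu(M)e(R)$. It also gives $\LL(R/J)=\LL(M)$ for a minimal reduction $J$ of $\m$, so \eqref{llc} holds. Put $c=\codim R$. In case (1), the ring $R/J$ has Hilbert function $(1,c)$. In case (2), it is Gorenstein of embedding dimension $c\geq2$ and Loewy length at most three, so its Hilbert function is $(1,c,1)$. This gives the values of $e(R)=\ell(R/J)$.
\end{proof}

{\bf II.} Next we treat the boundary case of the bound in \cite{ABIM}. We use a theorem of Iyengar \cite{I}: under the hypothesis of Theorem \ref{abim}, there are $c$ linearly independent elements $\chi_1,\ldots,\chi_c\in\pi^2(R)$ which are central in $\pi(R)$.

\begin{proof}[Proof of Theorem \ref{abim}]
By PBW, $\chi_1,\ldots,\chi_c$ is a central regular sequence in $E$. The quotient $\overline E=E/(\chi_1,\ldots,\chi_c)$ is the enveloping algebra of $\overline\pi=\pi(R)/\sum_ik\chi_i$. Each $\chi_i$ annihilates $\Ext_E(k,-)$, so the long exact sequences give, up to a shift of grading,
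\[
\Ext^i_E(k,E)=0\ \text{ for }i<c\quad\text{and}\quad\Ext^c_E(k,E)\cong\Hom_E(k,\overline E).
\]
In particular $g(R)\geq c$.

Suppose $M$ has finite projective dimension and $\LL(M)=c+1$. Theorem \ref{main} gives $g(R)=c$, so $\Hom_E(k,\overline E)\neq0$. A nonzero homogeneous element of $\overline\pi$ of even degree would be a nonzerodivisor in $\overline E$. Hence there is no such element. Thus $\pi^4(R)=0$ and $\dim_k\pi^2(R)=c$. So $R$ is a complete intersection of codimension $c$, and $P_k(t)=(1+t)^d/(1-t)^c$. By \eqref{series} and Theorem \ref{main}, we get $h_R(z)=(1+z)^c$. Hence $e(R)=2^c$.

Conversely, let $R$ be a complete intersection of codimension $c$ and multiplicity $2^c$. It is well known that $G(\m)$ is then a complete intersection of $c$ quadrics. So $\LL(R/J)=c+1$ for a minimal reduction $J$ of $\m$.
\end{proof}

{\bf III.} A conjecture attributed to Hanes asks whether $r(\m)\leq r(\n)$ for a flat local homomorphism $(R,\m)\to(S,\n)$. Positive results are known when $G(\m)$ is assumed to be Cohen-Macaulay; see \cite{KP} and \cite{As}, and also \cite{MQT}. For small values of $r(\n)$ we can remove that assumption and weaken flatness.

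\begin{corollary}\label{descent}
Let $(R,\m)\to(S,\n)$ be a local homomorphism of finite flat dimension, with $S$ Cohen-Macaulay. Suppose that $r(\n)\leq1$, or that $R$ is Gorenstein and $r(\n)\leq2$. Then $G(\m)$ is Cohen-Macaulay and $r(\m)\leq r(\n)$. In particular, if $S$ has minimal multiplicity, then $R$ is Cohen-Macaulay of minimal multiplicity.
\end{corollary}

\begin{proof}
By Avramov-Foxby-Herzog \cite{AFH}, there is a factorization $R\to(R',\m',k')\to\widehat S$ such that the first map is flat with regular closed fiber, the second is surjective, and $\widehat S$ has finite projective dimension over $R'$. Then $G(\m')$ is a polynomial ring over $G(\m)\otimes_kk'$, and $R'$ is Gorenstein if $R$ is. So it suffices to show that $G(\m')$ is Cohen-Macaulay and $\deg h_{R'}\leq r(\n)$.

Let $J$ be a minimal reduction of $\n$ with reduction number $r(\n)$. Put $M=\widehat S/J\widehat S$. This is a nonzero $R'$-module of finite length and finite projective dimension, and $\LL(M)\leq r(\n)+1$. If $R'$ is regular or a hypersurface, then $G(\m')$ is Cohen-Macaulay and $\deg h_{R'}=e(R')-1\leq\LL(M)-1$ by \cite{D}. Otherwise $M$ is Ext-linear, as in the proof of Theorem \ref{small}, and Theorem \ref{structure} gives the assertion.
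\end{proof}

The last example shows that the restrictions on the Loewy length in Theorems \ref{main} and \ref{small}(1), and on $r(\n)$ in Corollary \ref{descent}, cannot be relaxed by one for general Cohen-Macaulay rings.

\begin{example}\label{example}
Consider the classical ring $R=k[[t^4,t^5,t^{11}]]$, with minimal reduction $(t^4)$. We have $t^4\cdot t^{11}=(t^5)^3\in\m^3$ and $t^{11}\notin\m^2$. So $G(\m)$ is not Cohen-Macaulay and $r(\m)=3$. The module $R/(t^4)$ has basis $1,t^5,t^{10},t^{11}$ and Loewy length three. Theorem \ref{main} forces $g(R)=1$, so this module has Loewy length $g(R)+2$.

Now put $t=u^3$ and $S=R[u^4]=k[[u^4,u^{15},u^{33}]]$. This ring is free over $R$ with basis $1,u^4,u^8$. The equalities
\[
45=33+3\cdot4,\quad 63=15+12\cdot4,\quad 81=33+12\cdot4,\quad 99=15+21\cdot4
\]
show that $\n^3=u^4\n^2$. Thus $r(\n)\leq2<r(\m)$.
\end{example}

\end{document}
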